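# Quantum repeaters that approach capacity at every distance under excess noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The end-to-end capacity of a repeater chain is known, and achievable, when the links suffer only loss. With excess noise the standard achievable rate, the reverse coherent information (RCI), carries a penalty that grows with the length of a link and eventually cancels the rate. We give a repeater protocol whose penalty is bounded independently of length. For a thermal-loss link with transmissivity $\eta$, bath occupation $\bar n$ and input-referred excess noise of $\epsilon$ photons, we reduce the gap to the Pirandola–Laurenza–Ottaviani–Banchi (PLOB) upper bound from $\bar n\ln(1/\eta)$ to $\bar n\ln\min\{1/\eta,\,24/\sqrt\epsilon\}$. A chain therefore attains a fraction $1-O(\epsilon\ln(1/\epsilon))$ of its capacity, uniformly in the length and number of its links. At an excess noise of 0.005 shot-noise units, this fraction exceeds 98%. In the high-loss limit, our bound fixes the leading cost of noise within a factor of $3/2$. The protocol compresses frames of received modes into a few qubits, then merges these qubits one at a time while testing for noise. We also treat imperfect quantum memories.

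## I. INTRODUCTION

Loss limits the rate at which two stations can share entanglement or secret key over an optical link. Repeaters overcome this limit by dividing the link into shorter ones. A link of transmissivity $\eta$ that suffers only loss has capacity $\lambda:=-\ln(1-\eta)$ [1], and a chain of such links has the capacity of its weakest link [2]. We use nats throughout.

Real links also add noise. A thermal-loss link mixes the signal with a bath mode of mean photon number $\bar n$. Its excess noise, referred to the input, is

$$\epsilon=\frac{(1-\eta)\bar n}{\eta}$$

photons, or $\xi=2\epsilon$ shot-noise units (snu). The link breaks entanglement when $\epsilon\ge1$, so we take $0<\epsilon<1$. Let $\mathcal C$ denote its two-way assisted capacity, either for entanglement or for secret key. Our statements hold for both. The RCI [3] and the PLOB bound [1] give

$$I_{\rm RC}:=\lambda-g(\bar n)\ \le\ \mathcal C\ \le\ \Phi:=I_{\rm RC}+\bar n\ln\frac1\eta, \tag{1}$$

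where $g(x)=(x+1)\ln(x+1)-x\ln x$.

Repeaters are needed when $\eta$ is small, and there the two bounds separate. At fixed $\epsilon$ and $\eta\to0$,

$$\frac{\Phi}{\eta}\to u(\epsilon):=1-\epsilon+\epsilon\ln\epsilon,\qquad \frac{I_{\rm RC}}{\eta}=1-\epsilon\ln\frac{e}{\eta\epsilon}+o(1). \tag{2}$$

However weak the noise, the RCI becomes negative on a sufficiently long link.

Ghalaii and Pirandola [4] proposed a chain built from noiseless linear amplifiers, memories and continuous-variable Bell measurements. For a pure-loss chain of 200 km they came within an order of magnitude of capacity. With excess noise they beat the repeaterless bound over a range of distances. Winnel *et al.* [5] later proposed photon-number purification to reach the pure-loss capacity.

For noisy links, Mele, Lami and Giovannetti [6] proved that $\mathcal C>0$ whenever $\epsilon<1$, and gave qubit and multi-rail protocols. The qubit protocols were improved in Refs. [7,8], and key rates based on Gaussian measurements were optimized in Ref. [9]. Barber and Pirandola showed that $\Phi$ is attained if the parties are granted operations that preserve positivity of the partial transpose [10]. They also showed that physical protocols strictly exceed the RCI, with a quantitative gain at weak loss [11], and asked whether collective processing of larger blocks gives more. To our knowledge, no published bound reduces the gap in Eq. (1) to $\bar n$ times a factor independent of distance.

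In this paper we obtain such a bound, using only local operations and classical communication. The factor $\ln(1/\eta)$ arises because hashing pays to identify which of about $1/\eta$ modes received a bath photon. We first compress all these modes into a register of dimension $d\approx1/\epsilon$. This costs little when the bath is empty, and it caps the price of identification at $\ln d$. We then halve that price by detecting the noise after only about half of the register has been transferred.

The second step builds on Ref. [11], which introduced state merging followed by a test and discarding for this channel. Discarding during hashing appears earlier in Ref. [12]. Making different errors indistinguishable is the principle of degenerate codes [13], and our compression draws on random-subspace decoupling [14,15] and on hiding a register among dummies [16]. The new elements are the frame compression for a bosonic link, its combination with nested tests, and the resulting bounds.

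## II. THE QUANTUM REPEATER PROTOCOL

The chain has $N$ links. Each link distils ebits separately, and the stations then swap them. We describe one link, with sender Alice and receiver Bob. As in the definition of the capacities, local processing is ideal and the input energy is finite but unrestricted.

### A. Properties of a basic link

Group the channel uses into frames of $m$ modes, and set

$$\Gamma=(1-\eta)^{-m},\qquad p=1-(1+\bar n)^{-m}. \tag{3}$$

Here $\ln\Gamma$ is the pure-loss capacity of a frame, and $p$ is the probability that its bath is not empty.

Alice prepares a maximally entangled state on the space of at most $K$ photons in $m$ modes, of dimension $D=\binom{K+m}{m}$. She keeps one half, $A$, and sends the other. The shared state is

$$\rho=(1-p)\,\sigma_0+p\,\sigma_1,$$

where $\sigma_0$ arises from an empty bath and $\sigma_1$ from a nonempty one. Both have marginal $\mathbb 1/D$ on $A$. Appendix A proves the following.

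**Lemma 1.** The operator norms obey

$$\|\rho\|\le\frac{(1-p)\Gamma}{D},\qquad \|\sigma_1\|\le\frac{\Gamma}{mD}. \tag{4}$$

Moreover, $\sigma_0=\sigma_0'+\sigma_0''$ with both terms positive, $\operatorname{rank}\sigma_0'\le D/\gamma$ and $\operatorname{tr}\sigma_0''=\zeta$, where $\gamma\to\Gamma$ and $\zeta\to0$ as $K\to\infty$.

Thus the clean part of the state has low rank, while the noisy part is spread thinly.

### B. Compression of a frame

Number Bob's $m$-mode Fock states $|1\rangle,|2\rangle,\dots$ in order of nondecreasing photon number. Fix a large odd prime $P$, and let $\Lambda$ project onto the first $P-1$ of them. Bob drops the frame if it lies outside this subspace.

For $\alpha,\beta\in\mathbb Z_P$, define the unnormalized quadratic-phase vectors [17]

$$|u_{\alpha\beta}\rangle=\sum_{x=1}^{P-1}e^{2\pi i(\alpha x^2+\beta x)/P}\,|x\rangle .$$

For $d=2^s$, Bob acts as follows.

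1. He applies the isometry $|\psi\rangle\mapsto P^{-1}\sum_{\alpha,\beta}\langle u_{\alpha\beta}|\psi\rangle\,|\alpha,\beta\rangle$. It consists of a controlled quadratic phase and a Fourier transform.
2. He prepares $d-1$ dummy registers, each in a uniform superposition of all $|\alpha,\beta\rangle$. He also prepares an index register of $s$ qubits in a uniform superposition of $|j\rangle$, $j=1,\dots,d$.
3. Controlled on $j$, he swaps the true register into position $j$ among the $d$ registers.
4. He measures these $d$ registers, announces the result $T=(u_1,\dots,u_d)$, and keeps the index qubits $B_1,\dots,B_s$.

The Kraus operator for outcome $T$ is $P^{-d}M_T$, where

$$M_T=\frac1{\sqrt d}\sum_{j=1}^d|j\rangle\langle u_j| .$$

Let $\mathbb E$ denote the uniform average over the $P^{2d}$ values of $T$. Then $\mathbb E\,M_T^\dagger M_T=\Lambda$. For a positive operator $\sigma$, write $\bar\sigma=\Lambda\sigma\Lambda$ and

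$$X^{(k)}_\sigma=\operatorname{tr}_{B_{k+1}\cdots B_s}\big[M_T\,\sigma\,M_T^\dagger\big],\qquad 0\le k\le s .$$

This operator acts on $AB_1\cdots B_k$. Appendix B gives its mean and variance.

**Lemma 2.** With $\|\cdot\|_2$ the Hilbert–Schmidt norm,

$$\mathbb E X^{(k)}_\sigma=\bar\sigma_A\otimes\frac{\mathbb 1}{2^k},\qquad 
\mathbb E\big\|X^{(k)}_\sigma-\mathbb EX^{(k)}_\sigma\big\|_2^2\le\frac{2^k}{d}\operatorname{tr}\bar\sigma^2 . \tag{5}$$

### C. Recursive merging and testing

We use state merging [14] in the following form. Given many copies of a finite-dimensional state, Bob can transfer a subsystem $B'$ to Alice, who holds $A'$, while preserving its correlations with all other systems. The error vanishes asymptotically, and the entanglement cost per copy can be taken arbitrarily close to $S(B'|A')$. A negative cost means that entanglement is gained.

Let $\Pi_0=\mathbb 1_A$. For $k\ge1$, let $\Pi_k$ project onto the support of $X^{(k)}_{\sigma_0'}$. Alice can compute these projectors from $T$. The support of a positive operator lies within that of its marginal tensored with the remaining space, so they are nested. By Lemma 1 their ranks are bounded:

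$$\Pi_k\le\Pi_{k-1}\otimes\mathbb 1,\qquad \operatorname{tr}\Pi_k\le 2^{s-k}D/\gamma\quad(k\ge1). \tag{6}$$

The parties sort many frames by $T$. For $k=1,\dots,s$ they do the following.

1. Bob merges qubit $B_k$ of every surviving frame into Alice's station.
2. Alice measures $\{\Pi_k,\mathbb 1-\Pi_k\}$ on each frame and announces the result. Frames that fail are discarded.

The clean part $\sigma_0'$ passes every test undisturbed. A noisy frame begins to fail when $\Pi_k$ no longer fills the available $2^kD$ dimensions, which happens at $4^k\approx d/\Gamma$. The parties therefore do not pay to merge the rest of it.

Early rounds consume ebits, and later rounds return them with a surplus. A finite initial supply can be distilled because the link has positive entanglement capacity [6]. Each subsequent batch is funded by the previous one, so the initial cost vanishes per use as the number of batches grows.

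### D. Continuous-variable quantum memories

We adopt the memory model of Ref. [4]. Storage for a time $t$ acts as a thermal-loss channel with transmissivity $\tau=e^{-t/\tau_c}$ and bath occupation $n_Q=\xi_{\rm QM}/2$.

Suppose Alice distributes a two-mode squeezed vacuum with retained mode $\hat a$ and signal mode $\hat s$. The two ends pass through memories of transmissivities $\tau_A$ and $\tau_B$ before entering the ideal processors. The parties then use the stored state for continuous-variable teleportation [18], with squared gain $\eta'=\eta\tau_B/\tau_A$, which we assume is below one. The output mode is

$$\sqrt{\eta'}\,\hat a_{\rm in}+\sqrt{\eta\tau_B}\,(\hat s-\hat a^\dagger)+\sqrt{\tau_B(1-\eta)}\,\hat e+\sqrt{1-\tau_B}\,\hat f_B-\sqrt{\eta'(1-\tau_A)}\,\hat f_A^\dagger ,$$

where $\hat e$ is the link bath and $\hat f_A,\hat f_B$ are the memory baths. The noise from the second term vanishes at large squeezing. The result is a thermal-loss link with

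$$\eta'=\frac{\eta\tau_B}{\tau_A},\qquad 
\epsilon'=\tau_A\epsilon+(1-\tau_A)(1+n_Q)+\frac{(1-\tau_B)\,n_Q}{\eta'} . \tag{7}$$

The protocol runs on this link unchanged.

### E. Achievable rates for repeater chains

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. Appendix C evaluates the protocol.

**Theorem 1.** Let $m\ge1$ and $d=2^s$ satisfy $p\le1/2$ and $d\ge\Gamma$. A basic link distributes entanglement at every rate below

$$R(m,d)=\frac1m\left[(1-p)\ln\Gamma-h(p)-\ln\!\Big(1+\frac{(1-p)\Gamma}{d}\Big)-p\,\kappa\right], \tag{8}$$

where

$$\kappa=\ln2\,\sum_{k=0}^{s-1}\min\Big\{1,\ \frac{d}{4^k\Gamma}+\frac1{\sqrt m}\Big\}. \tag{9}$$

The first term in Eq. (8) is the yield of the clean frames. The other three are the costs of locating the noisy frames, of compression, and of the qubits merged before a noisy frame is caught.

Swapping ebits is deterministic, so a chain achieves the smallest rate among its links. Conversely, its end-to-end capacity is at most $\min_i\Phi_i$, where $\Phi_i$ is the bound (1) for link $i$ [2].

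## III. RESULTS AND DISCUSSION

### A. Performance with ideal quantum memories

We take $m\approx3/(2\lambda)$ and $d$ of order $1/\epsilon$, and use ordinary reverse hashing on short links. This gives our main result, proved in Appendix D.

**Theorem 2.** For all $0<\eta<1$ and $0<\epsilon<1$,

$$\Phi-\bar n\ln\min\Big\{\frac1\eta,\ \frac{24}{\sqrt\epsilon}\Big\}\ \le\ \mathcal C\ \le\ \Phi . \tag{10}$$

In the high-loss limit at fixed $\epsilon$,

$$1-\epsilon\Big(\frac32\ln\frac1\epsilon+3.7\Big)\le\liminf_{\eta\to0}\frac{\mathcal C}{\eta}\le\limsup_{\eta\to0}\frac{\mathcal C}{\eta}\le1-\epsilon\Big(\ln\frac1\epsilon+1\Big). \tag{11}$$

The lower bound in Eq. (10) exceeds the RCI whenever $\eta<\sqrt\epsilon/24$. It then closes a fraction

$$1-\frac{\ln(24/\sqrt\epsilon)}{\ln(1/\eta)}$$

of the gap in Eq. (1). For example, along $\eta=\epsilon^a$ with $a>1/2$ and $\epsilon\to0$, the RCI is positive and this fraction tends to $1-1/(2a)$. Collective processing thus recovers a finite part of the gap at strong loss. The corresponding question at weak loss, posed in Ref. [11], is not settled here.

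Appendix E compares Eq. (11) with the earlier protocol families. In each case we fix the encoding, let $\eta\to0$, and then allow the best encoding.

- The RCI, and key rates from Gaussian measurements [9], become negative.
- Two-level Fock encodings [6,7] give at most $\eta\ln2$, even without noise.
- Any protocol with mean photon number at most $\mu$, as in the energy-limited schemes of Ref. [8], gives at most $\eta\mu\ln(1+1/\mu)$.
- Multi-rail encodings [5,6] followed by photon counting and hashing give at most $\eta[1-3\epsilon\ln(1/\epsilon)+O(\epsilon)]$.

The last family comes closest. Its coefficient of $\epsilon\ln(1/\epsilon)$ is at least $3$. Ours is $3/2$, and no protocol can go below $1$.

### B. Approaching quantum repeater capacities

Theorem 2 yields a guarantee in which distance does not appear. Set $\eta_*=\sqrt\epsilon/24$ and

$$\delta(\epsilon)=\frac{\epsilon\ln(1/\eta_*)}{(1-\eta_*)\,u(\epsilon)}. \tag{12}$$

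As $\epsilon\to0$, we have $\delta(\epsilon)=\tfrac12\epsilon\ln(1/\epsilon)+O(\epsilon)$.

**Corollary.** Consider a chain with any number of links, of arbitrary transmissivities and with excess noises $\epsilon_i$. The protocol achieves at least a fraction $1-\max_i\delta(\epsilon_i)$ of its end-to-end capacity.

Table I evaluates the formulas. Its first row corresponds to 0.005 snu, the excess noise considered in Ref. [4]. At $\epsilon=0.1$ the RCI of a 200 km link is negative, while Eq. (8) gives more than half of the upper bound.

**Table I.** The second column holds for every link length. The last four refer to $\eta=10^{-4}$, a 200 km link at 0.2 dB/km, with $m=15000$.

| $\epsilon$ | $1-\delta(\epsilon)$ | $d$ | $I_{\rm RC}/\eta$ | $R(m,d)/\eta$ | $\Phi/\eta$ |
|---|---|---|---|---|---|
| 0.0025 | 0.984 | 2048 | 0.960 | 0.968 | 0.983 |
| 0.01 | 0.941 | 512 | 0.852 | 0.895 | 0.944 |
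| 0.05 | 0.705 | 128 | 0.340 | 0.612 | 0.800 |
| 0.10 | 0.344 | 64 | negative | 0.345 | 0.670 |

With the parameters of Appendix D, Bob retains fewer than $\log_2(9/\epsilon)$ qubits per frame. The number of merging rounds has the same bound. Neither grows with distance.

### C. Performance with non-ideal quantum memories

Equation (7) shows why fixed input-referred noise is a natural regime for repeaters. Even on a noiseless fibre, loss in Alice's memory acts as excess noise $\epsilon'=1-\tau_A$ when $n_Q=0$, whatever the length of the link.

Take $\tau_A=0.95$ and no other noise, so that $\epsilon'=0.05$. The RCI of the effective link vanishes near $\eta'=10^{-7}$. By Eqs. (12) and (D3), our protocol gives at least $0.56\,\eta'$ nats per use at every $\eta'$.

Loss in Bob's memory only rescales the transmissivity. Noise in his memory is more harmful, because its contribution to $\epsilon'$ grows as $1/\eta'$. On long links he should therefore pass the received modes to his processor without noisy storage.

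## IV. CONCLUSION

We have shown that a repeater chain can stay close to its capacity under weak excess noise, however long its links are. The protocol replaces the factor $\ln(1/\eta)$ in the gap between the standard bounds by one that depends only on the noise. It also determines the high-loss capacity up to a factor of $3/2$ in the leading noise term.

The result concerns asymptotic rates. It needs large input energies, large coding blocks and ideal collective processing, and we have not given a near-term implementation. Equation (10) offers no gain for $\eta\ge\sqrt\epsilon/24$. The Corollary becomes empty at about $\epsilon=0.14$, and at strong noise the recurrence protocols of Refs. [6–8] remain preferable. The exact capacity is still unknown, as is the optimal coefficient, between $1$ and $3/2$, in Eq. (11).

## APPENDIX A: Spectrum of a frame

Let $U$ be the beam splitter that maps signal and bath Fock states $|a,f\rangle$ to output and lost modes $|b,e\rangle$. Define $W$ by

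$$\langle a,b|W|f,e\rangle=\langle b,e|U|a,f\rangle .$$

Multiplying by $z_a^az_b^bz_f^fz_e^e/\sqrt{a!\,b!\,f!\,e!}$ and summing gives the generating function

$$\exp\!\big[\sqrt\eta\,(z_az_b+z_fz_e)+\sqrt{1-\eta}\,(z_bz_f-z_az_e)\big].$$

A two-mode squeezer with $\tanh^2r=\eta$, outputs $z_a,z_b$ and inputs $w_1,w_2$ has generating function

$$\sqrt{1-\eta}\,\exp\!\big[\sqrt\eta\,(z_az_b-w_1w_2)+\sqrt{1-\eta}\,(z_aw_1+z_bw_2)\big].$$

Setting $(w_1,w_2)=(-z_e,z_f)$ shows that $\sqrt{1-\eta}\,W$ is a squeezer composed with a swap and a parity operator. It is therefore unitary. This duality is known from Ref. [19].

For a Fock-diagonal bath state $\omega$ on $m$ modes, the shared state is

$$\frac1D\,\Pi_A\,W^{\otimes m}(\omega\otimes\mathbb 1)\,W^{\dagger\otimes m}\,\Pi_A ,$$

where $\Pi_A$ projects onto Alice's $D$-dimensional space. Its norm is at most $\Gamma\|\omega\|/D$. The thermal bath has $\|\omega\|=1-p$. Conditioned on being nonempty, its largest eigenvalue is shared by the $m$ one-photon states, so it is at most $1/m$. This proves Eq. (4).

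With an empty bath, each of at most $K$ photons is lost independently with probability $1-\eta$. Set $K'=\lceil(1-\eta)K+K^{2/3}\rceil$. Let $\sigma_0'$ be the part of $\sigma_0$ in which the lost modes hold at most $K'$ photons. It is purified by a space of dimension $\binom{K'+m}{m}$, which bounds its rank. Hence we may take

$$\gamma=\binom{K+m}{m}\Big/\binom{K'+m}{m}\ \longrightarrow\ \Gamma .$$

Hoeffding's inequality gives $\zeta\le e^{-2K^{1/3}}$. ∎

## APPENDIX B: Moments of the compressed state

Write $u(x)=\langle x|u\rangle$ for a uniformly chosen vector $u_{\alpha\beta}$. The variables $u(x)$, $1\le x\le P-1$, have unit modulus and zero mean, and they are orthonormal.

The variables $\overline{u(x)}u(y)$ with $x\ne y$ also have zero mean and are orthonormal. Indeed, the pair $(y^2-x^2,\,y-x)$ is nonzero, and modulo an odd prime it determines $(x,y)$.

Let $\sigma_{xy}=\langle x|\sigma|y\rangle$ and $C_{jj'}=\langle u_j|\sigma|u_{j'}\rangle$, both operators on $A$. There are two cases.

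- If $j\ne j'$, independence gives $\mathbb EC_{jj'}=0$ and $\mathbb E\|C_{jj'}\|_2^2=\sum_{x,y}\|\sigma_{xy}\|_2^2=\operatorname{tr}\bar\sigma^2$.
- If $j=j'$, then $\mathbb EC_{jj}=\bar\sigma_A$, and the variance is $\sum_{x\ne y}\|\sigma_{xy}\|_2^2\le\operatorname{tr}\bar\sigma^2$.

Split the index as $j=(a,b)$, where $a$ labels the first $k$ qubits. The $(a,a')$ block of $X^{(k)}_\sigma$ is $d^{-1}\sum_bC_{(a,b),(a',b)}$. This gives the mean in Eq. (5).

The $2^{s-k}$ terms in each block are independent, and there are $4^k$ blocks. The total variance is therefore at most $4^k2^{s-k}d^{-2}\operatorname{tr}\bar\sigma^2=(2^k/d)\operatorname{tr}\bar\sigma^2$. ∎

## APPENDIX C: Yield of the recursion

For each $K$, take $P$ large enough that $\Lambda$ contains all states of at most $K$ photons and that $t:=\operatorname{tr}\bar\rho\ge1-1/K$. The projection $\Lambda$ does not increase norms, ranks or marginals on $A$. For a positive operator $X$, write $\mathsf S(X)=-\operatorname{tr}X\ln X$. Identity factors are left implicit.

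**Accounting.** Because the tests are nested, the unnormalized states of a surviving frame just before and just after test $k$ are

$$\varrho_k^-=\Pi_{k-1}X_\rho^{(k)}\Pi_{k-1},\qquad \varrho_k=\Pi_kX_\rho^{(k)}\Pi_k ,$$

with $\varrho_0=X_\rho^{(0)}$. Since $\operatorname{tr}_{B_k}\varrho_k^-=\varrho_{k-1}$, round $k$ costs $\mathbb E[\mathsf S(\varrho_k^-)-\mathsf S(\varrho_{k-1})]$ per original frame. There are finitely many labels and rounds, so the law of large numbers and state merging make the resulting net yield $Y$ achievable.

Put $\Delta_k=\Pi_{k-1}-\Pi_k$ and $Z_k=\Delta_kX_\rho^{(k)}\Delta_k$. Pinching does not decrease entropy, so $\mathsf S(\varrho_k^-)\le\mathsf S(\varrho_k)+\mathsf S(Z_k)$. Summing over the rounds gives

$$Y\ \ge\ \mathbb E\Big[\mathsf S(\varrho_0)-\sum_{k=1}^s\mathsf S(Z_k)-\mathsf S(\varrho_s)\Big]. \tag{C1}$$

**Alice's entropy.** Set $a=1+(1-p)\Gamma/d$. Lemmas 1 and 2, with $\bar\rho_A\le\mathbb 1/D$, give

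$$\mathbb E\operatorname{tr}\varrho_0^2\le\operatorname{tr}\bar\rho_A^2+\frac{\operatorname{tr}\bar\rho^2}{d}\le\frac{ta}{D}.$$

Applying $-y\ln y\ge y\ln(D/a)+y-Dy^2/a$ to the eigenvalues of $\varrho_0$, we obtain

$$\mathbb E\,\mathsf S(\varrho_0)\ge t\ln(D/a). \tag{C2}$$

**Discarded and surviving frames.** Let $q_k=\mathbb E\operatorname{tr}Z_k$, $q=\sum_kq_k$ and $v=\mathbb E\operatorname{tr}\varrho_s=t-q$.

An operator of trace $z$ and rank at most $r$ has $\mathsf S\le z\ln(r/z)$. The relative ranks $\operatorname{tr}\Delta_k/(2^kD)$ telescope, so their sum is at most one. The log-sum inequality over $k$ and $T$ then gives

$$\sum_k\mathbb E\,\mathsf S(Z_k)\le q\ln\frac Dq+\ln2\sum_kk\,q_k .$$

Similarly, Eq. (6) at $k=s$ gives $\mathbb E\,\mathsf S(\varrho_s)\le v\ln[D/(\gamma v)]$. Inserting these bounds and Eq. (C2) into Eq. (C1), the terms in $\ln D$ cancel:

$$Y\ge v\ln\gamma+v\ln v+q\ln q-t\ln a-\ln2\sum_kk\,q_k . \tag{C3}$$

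The clean part always survives, so $v\ge(1-p)(1-\zeta)$.

**Detection time.** We have $\sum_kkq_k=\sum_{k=0}^{s-1}\sum_{l>k}q_l$. The inner sum is the probability of passing test $k$ and failing a later test. To this probability, $\sigma_0'$ contributes nothing and $\sigma_0''$ contributes at most $\zeta$. The noisy part contributes at most $p\,\beta_k$, where

$$\beta_k=\mathbb E\operatorname{tr}\big[\Pi_kX_{\sigma_1}^{(k)}\big]\le1 .$$

For $k\ge1$, split $X_{\sigma_1}^{(k)}$ into its mean, which is at most $\mathbb 1/(2^kD)$, and its fluctuation. Equations (4)–(6) and the Cauchy–Schwarz inequality give

$$\beta_k\le\frac{2^{s-k}D/\gamma}{2^kD}+\left(\frac{2^{s-k}D}{\gamma}\cdot\frac{2^k}{d}\cdot\frac{\Gamma}{mD}\right)^{1/2}=\frac{d}{4^k\gamma}+\sqrt{\frac{\Gamma}{\gamma m}} .$$

This step does not require $\Pi_k$ to be independent of $T$. For $k=0$ we use $\beta_0\le1$, which matches Eq. (9) because $d\ge\Gamma$.

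Finally, let $K\to\infty$. Then $t\to1$, $\gamma\to\Gamma$, $\zeta\to0$ and $\limsup q\le p$. Since $h$ increases on $[0,1/2]$, Eq. (C3) gives

$$\liminf Y\ge(1-p)\ln\Gamma-h(p)-\ln a-p\kappa .$$

Dividing by $m$ proves Theorem 1. ∎

## APPENDIX D: Bounds uniform in distance

**Proof of Theorem 2.** If $\eta\ge\eta_*=\sqrt\epsilon/24$, Eq. (10) is Eq. (1). Assume therefore that $\eta<\eta_*$.

From $\eta\le\lambda\le\eta/(1-\eta)$ we have $\epsilon\le\bar n/\lambda\le\epsilon/(1-\eta)$. From $g(\bar n)\ge\bar n-\bar n\ln\bar n$ we have

$$\lambda-\Phi\ge\bar n\,\big[1+\ln(1/\epsilon)-\lambda\big]. \tag{D1}$$

If $\epsilon\ge1/4$, these give $\Phi\le\bar n(3+\lambda)<\bar n\ln24$, because $\lambda<0.05$. The lower bound in Eq. (10) is then negative and holds trivially. So does the lower bound in Eq. (11).

Now let $\epsilon<1/4$, so that $\eta<1/48$ and $\lambda<0.022$. Choose

$$m=\lceil3/(2\lambda)\rceil,\qquad c=m\lambda=\ln\Gamma,\qquad x=m\bar n .$$

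Then $1.5\le c<1.522$, $c\epsilon\le x<0.39$ and $p\le x$. Choose the power of two $d$ for which

$$w:=d/\Gamma=\theta/x,\qquad \sqrt2\le\theta<2\sqrt2 .$$

We have $w>1$ and $d<2\sqrt2\,e^c/(c\epsilon)<9/\epsilon$, so Theorem 1 applies.

Write $w=4^{k_0+f}$ with $k_0$ an integer and $0\le f<1$. Since $4^f\le1+3f$,

$$\sum_{k\ge0}\min\{1,w4^{-k}\}=k_0+1+\frac{4^f}{3}\le\log_4w+\frac43 .$$

Hence $\kappa\le\frac12\ln w+\frac43\ln2+(\ln d)/\sqrt m$. Using $h(p)\le x\ln(e/x)$ and $\ln(1+1/w)\le1/w$ in Eq. (8) gives

$$\frac{\lambda-R}{\bar n}\le\frac32\ln\frac1\epsilon+\Big(c-\frac32\ln c\Big)+1+\Big(\frac1\theta+\frac12\ln\theta\Big)+\frac43\ln2+\frac{\ln d}{\sqrt m}.$$

The two bracketed terms are below $0.892$ and $0.881$ on their respective ranges, and $\frac43\ln2<0.925$. Therefore

$$\lambda-R\le\bar n\Big[\frac32\ln\frac1\epsilon+3.7+\frac{\ln d}{\sqrt m}\Big]. \tag{D2}$$

As $\eta\to0$, we have $m\to\infty$ with $d$ bounded. Together with Eq. (2), this proves Eq. (11).

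For finite $\eta<\eta_*$, we have $m\ge1.5(1-\eta)/\eta>35.25/\sqrt\epsilon$. Also $\epsilon^{1/4}\ln(9/\epsilon)\le4\sqrt3/e$ for every $\epsilon$. Thus $(\ln d)/\sqrt m<0.43$. Subtracting Eq. (D1) from Eq. (D2) gives

$$\Phi-R\le\bar n\Big[\frac12\ln\frac1\epsilon+2.7+0.022+0.43\Big]<\bar n\ln\frac{24}{\sqrt\epsilon},$$

because $\ln24>3.17$. ∎

**Proof of the Corollary.** With $y_0=\eta/(1-\eta)$, direct integration gives

$$\Phi=\int_{\bar n}^{y_0}\frac{y-\bar n}{y(1+y)}\,dy\ \ge\ \frac{1}{1+y_0}\int_{\bar n}^{y_0}\frac{y-\bar n}{y}\,dy=\eta\,u(\epsilon). \tag{D3}$$

The gap in Eq. (10), divided by $\eta$, is

$$\frac{\epsilon}{1-\eta}\ln\min\{1/\eta,\,1/\eta_*\}.$$

This increases for $\eta<\eta_*$ and decreases for $\eta>\eta_*$. The gap is therefore at most $\delta(\epsilon)\Phi$. Link $i$ thus achieves $[1-\delta(\epsilon_i)]\Phi_i$, while the chain capacity is at most $\min_i\Phi_i$. ∎

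## APPENDIX E: Earlier protocols at high loss

Here $\epsilon$ and the encoding are fixed as $\eta\to0$.

**Bounded energy.** The link is a pure-loss channel of transmissivity at most $\eta$ followed by an amplifier. The energy-constrained pure-loss capacity is $g(\mu)-g((1-\eta)\mu)$ [20]. Every protocol with mean photon number at most $\mu$ therefore has rate at most $\eta\mu\ln(1+1/\mu)+O(\eta^2)$.

**Gaussian measurements.** Fix a two-mode squeezed source and a Gaussian measurement at Bob. Alice's Holevo information about the outcome is $O(\eta)$.

Conditioning on the outcome reduces the centred mean photon number of the bath's purifying mode from $\bar n$ to $(1-\vartheta)\bar n+o(\bar n)$, for some constant $\vartheta>0$. An eavesdropper holding that mode learns at least $(\vartheta-o(1))\,\bar n\ln(1/\bar n)$. This dominates Alice's information, so the reverse-reconciliation rate becomes negative.

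**Two-level encodings.** Alice encodes a qubit in two Fock levels, and Bob keeps pairs of levels with the same spacing [6,7]. Levels above one have probability $O(\eta^2)$ at Bob. Only unit spacing and the output pair $\{0,1\}$ can therefore contribute at order $\eta$.

Let the input levels be $M$ and $M+1$, with weights $1-z$ and $z$. If $M=0$, the energy bound gives at most $\eta\ln2$. If $M\ge1$, the two-qubit output has, to leading order,

$$\rho_{10,10}=z,\qquad \rho_{01,01}=\eta(1-z)(M+\epsilon),\qquad |\rho_{00,11}|^2=\eta z(1-z)(M+1).$$

Adding weight $\eta(1-z)(1-\epsilon)+O(\eta^2)$ to $|01\rangle$ makes its partial transpose positive, and hence makes it separable. The relative entropy to that state bounds the rate, up to $o(\eta)$, by

$$\eta(1-z)\Big[1-\epsilon-(M+\epsilon)\ln\frac{M+1}{M+\epsilon}\Big]\le\eta(1-\ln2).$$

**Multi-rail encodings.** Alice sends half of a maximally entangled state of exactly $K$ photons in $m\ge2$ modes, of dimension $D_K=\binom{K+m-1}{K}$. Bob counts photons, and the parties hash in each sector. For $K=1$, the energy bound also covers any other processing.

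Only Bob's one-photon sector contributes at order $\eta$. Its unnormalized state is

$$\frac{\eta}{D_K}\,(Q^\dagger Q+\epsilon),\qquad Q=\sum_i\hat a_i\otimes\langle1_i| .$$

With $z=K+m-1$, we have $QQ^\dagger=z\mathbb 1$ on a space of dimension $D_KK/z$. Reverse hashing is the better direction because $D_K\ge m$. Its rate is $\eta f+o(\eta)$, where

$$f=\frac1m\left[\frac{K(z+\epsilon)}{z}\ln\frac{z+\epsilon}{K+m\epsilon}-\epsilon\Big(m-\frac Kz\Big)\ln\frac{K+m\epsilon}{\epsilon}\right].$$

Put $\chi=(1-1/m)\sqrt{K/z}$. The first logarithm is at most $\ln(z/K)\le(m-1)/\sqrt{Kz}$, so

$$f\le\chi\,[1+\epsilon-\epsilon\ln(K/\epsilon)].$$

If $m\le2\sqrt K$, then $\chi\le1-1/(2\sqrt K)$. Otherwise $\chi\le(1+K^{-1/2})^{-1/2}\le1-1/(4\sqrt K)$. In both cases,

$$f\le\exp\Big[-\frac1{4\sqrt K}+\epsilon-\epsilon\ln\frac K\epsilon\Big]\le\exp\Big[-3\epsilon\ln\frac1\epsilon+(\ln64-1)\,\epsilon\Big],$$

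where the exponent is maximized at $\sqrt K=1/(8\epsilon)$. This is the bound quoted in Sec. III A.
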